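\documentclass[11pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage{mathrsfs}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1}}

\title{A short proof of local well-posedness for the Schr\"{o}dinger-KdV system in $H^{s_1}\times H^{s_2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ban, Chen and Zhang proved that the Schr\"{o}dinger-KdV system is locally well-posed in $H^{s_1}\times H^{s_2}$ for $s_1\geq 0$, $\max\{-3/4,s_1-3\}\leq s_2\leq\min\{4s_1,s_1+2\}$. We give a short proof that covers this closed region by a single contraction argument. The norms are weighted Lebesgue norms of the space-time Fourier transform, and pointwise inequalities reduce every bilinear estimate to the Cauchy-Schwarz inequality and a linear $L^4$ estimate. Normal forms, $U^p$-$V^p$ spaces and dyadic decompositions are not needed. No bilinear estimate is quoted; in particular, the KdV estimate at $s_2=-3/4$ is proved along the way.
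\end{abstract}

\section{Introduction}

This note concerns the following model for the interaction of short and long waves:
\begin{equation*}\label{model}\tag{S-KdV}
\left\{
\begin{aligned}
&i\partial_tu+\partial_{xx}u=\alpha uv+\beta|u|^2u,\qquad t,x\in\R,\\
&\partial_tv+\partial_{xxx}v+\tfrac12\partial_x(v^2)=\gamma\partial_x(|u|^2),\\
&(u,v)|_{t=0}=(u_0,v_0)\in H^{s_1}\times H^{s_2}.
\end{aligned}
\right.
\end{equation*}
Here $\alpha,\beta,\gamma\in\R$, the short wave $u$ takes complex values and the long wave $v$ takes real values.

Bekiranov-Ogawa-Ponce \cite{BOP} solved \eqref{model} locally in $H^s\times H^{s-1/2}$ for $s\geq0$. Corcho-Linares \cite{CL} and Wu \cite{Wu} enlarged the range, and Guo-Wang \cite{GW} and Wang-Cui \cite{WC} reached $L^2\times H^{-3/4}$. Ban-Chen-Zhang \cite[Theorem 1.2]{BCZ} obtained the region
\begin{equation}\label{region}
s_1\geq0,\qquad \max\{-3/4,s_1-3\}\leq s_2\leq\min\{4s_1,s_1+2\}.
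\end{equation}
Correia-Linares-Silva \cite{CLS} treated the same region with strict inequalities for $s_2$, using integration by parts in time. Both papers also show that the solution map is not smooth outside \eqref{region} when $\alpha\beta\gamma\neq0$; we do not revisit that statement.

The proof in \cite{BCZ} divides \eqref{region} into five parts. One is handled in Bourgain spaces, one in $U^p$-$V^p$ spaces and one in the spaces of \cite{GW}. The other two need two different normal form transformations and estimates for the cubic and quartic terms that these generate. The bilinear estimates of \cite{KPV96,CL,GW} are used as inputs. Our purpose is to give one self-contained argument for the whole region. The space $Z^{s_1,s_2}_T\subset C([-T,T];H^{s_1}\times H^{s_2})$ in the statement is defined in Section \ref{spaces}.

\begin{thm}\label{main}
Assume \eqref{region}. For every $R>0$ there is $T>0$ such that the following holds on the ball $\{\|(u_0,v_0)\|_{H^{s_1}\times H^{s_2}}<R\}$.
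\begin{itemize}
\item[$\mathrm{(i)}$] \eqref{model} has a distributional solution $(u,v)\in Z^{s_1,s_2}_T$.
\item[$\mathrm{(ii)}$] The map $(u_0,v_0)\mapsto(u,v)\in Z^{s_1,s_2}_T$ is Lipschitz and real analytic.
\item[$\mathrm{(iii)}$] The solution is unique in $Z^{s_1,s_2}_T$, and even in the larger space $Z^{0,-3/4}_T$.
\end{itemize}
\end{thm}

\begin{rem}
The standard Bourgain norms cannot give this result \cite[Proposition 3.1]{BCZ}. We change them in three ways. Write $L$ for the modulation.
\begin{itemize}
\item Near the characteristic curves we allow powers of $L$ below $1/2$, and we obtain continuity in time from an $L^2_\xi L^1_\tau$ norm. When the output has large modulation, this norm is estimated by an inequality in the spatial frequencies alone, which remains true on the lines $s_2=4s_1$, $s_2=s_1+2$ and $s_2=s_1-3$.
\item For $s_2=-3/4$, the weight of $v$ at large modulation is $(L/|\xi|)^{3/8}$. With this choice the critical KdV interactions are exactly the $L^4$ estimate, and no logarithm appears.
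\item On the set $|\tau|\leq|\xi|^3/8$, which contains the Schr\"{o}dinger parabola at high frequency, $v$ has a separate weight that depends on $s_1$. Together with the first change, this replaces both normal forms.
\end{itemize}
\end{rem}

\begin{rem}
The choice of weights is our contribution; the general methods are known. The $L^2_\xi L^1_\tau$ norm and the splitting of the Duhamel integral go back to Bourgain \cite{Bo} and Ginibre-Tsutsumi-Velo \cite{GTV}. Region-dependent weights and sum spaces were used by Bejenaru-Tao \cite{BT}. Guo \cite{Guo} and Kishimoto \cite{Ki} solved KdV in $H^{-3/4}$ by iteration in Besov-type spaces modified at low frequency, and \cite{Ki} has uniqueness in the whole iteration space. Candy-Herr-Nakanishi \cite{CHN} used weights in the temporal frequency in place of normal forms for the Zakharov system. The treatment of multipliers follows Kenig-Ponce-Vega \cite{KPV96} and Tao \cite{Tao}. The rescaling, up to normalization, is that of \cite{GW}, and the alternative between transversality and large modulation appears in \cite{CL,GW}. Our three estimates in the spatial frequencies alone are essentially the bounds for the second Picard iterate in \cite[Section 2]{BCZ}, and a version of \eqref{Ekdv} is used in \cite[Section 5.2]{BCZ}.
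\end{rem}

Section \ref{spaces} introduces the spaces and the linear tools. Section \ref{multi} contains one estimate for each of the four nonlinear terms. Theorem \ref{main} is deduced in Section \ref{lwp}.

\textbf{Notations.} We write $\jb{\xi}=(1+\xi^2)^{1/2}$, $\zeta=(\tau,\xi)$, and $\chi$ for indicator functions. The unitary Fourier transform is $\hat f=\mathscr{F}f$. A parameter $0<\lambda\leq1$ will come from rescaling, and we set $S_\lambda(t)=e^{i\lambda t\partial_{xx}}$, $K(t)=e^{-t\partial_{xxx}}$. Constants in $\lesssim$ and $\sim$ may depend on $s_1,s_2,\alpha,\beta,\gamma$, but never on $\lambda$. Given a dispersion relation $h$, we put
\[
N=\jb{\xi},\qquad \sigma=\tau-h(\xi),\qquad L=\jb{\sigma}.
\]
For the Schr\"{o}dinger component $h(\xi)=-\lambda\xi^2$, and for the KdV component $h(\xi)=\xi^3$. We fix a real function $\eta\in C_0^\infty(\R_t)$ equal to $1$ on $[-1,1]$, and the exponents
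\[
b=0.495,\qquad c=1-b=0.505.
\]

\section{Function spaces and linear estimates}\label{spaces}

\subsection{Weighted Bourgain spaces}

From now on \eqref{region} is assumed. Let
\[
r=\min\{s_1,s_2+\tfrac34\},\qquad q=\min\{s_1+\tfrac12,s_2\},\qquad \rho=\min\{s_1+\tfrac72,s_2+\tfrac{18}5\}.
\]
It follows directly from \eqref{region} that
\begin{gather}
0\leq r\leq s_1,\qquad s_2\leq\min\{4r,r+2\},\qquad q\geq\max\{r-\tfrac34,s_1-3\},\label{par1}\\
\max\{q+3,s_1+\tfrac35,s_2+\tfrac32\}\leq\rho\leq\min\{r+\tfrac72,q+\tfrac{18}5\}.\label{par2}
\end{gather}

\begin{defi}
For $h=-\lambda\xi^2$ let
\[
w_S=N^{s_1}L^{1/4}+N^rL^{3/4}.
\]
For $h=\xi^3$ let $E=\{|\xi|\geq1,\ |\tau|\leq|\xi|^3/8\}$ and
\begin{equation}\label{omega}
\omega=\min\Big\{L^b+\frac{L}{N^{3/2}},\ N^{3/4}\Big(\frac{L}{|\xi|}\Big)^{3/8}\Big\},
\end{equation}
\[
w_K=N^{s_2}\omega\ \text{ off }E,\qquad w_K=N^\rho(N^2+|\tau|)^{-1/2}\ \text{ on }E.
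\]
With $\|f\|_{\mathcal H^s}=\|N^s\hat f\|_{L^2_\xi L^1_\tau}$, define
\[
\|u\|_{X_\lambda}=\|w_S\hat u\|_{L^2}+\|u\|_{\mathcal H^{s_1}},\qquad
\|v\|_Y=\|w_K\hat v\|_{L^2}+\|v\|_{\mathcal H^{s_2}}.
\]
Nonlinear terms are measured by
\[
\|F\|_{\mathscr N_S}=\|\mathscr F^{-1}(\hat F/L)\|_{X_\lambda},\qquad \|F\|_{\mathscr N_K}=\|\mathscr F^{-1}(\hat F/L)\|_Y.
\]
We call the two summands of each norm its \emph{$L^2$ part} and its \emph{$L^1$ part}. Finally, $Z^{s_1,s_2}_T$ is the space of restrictions to $|t|\leq T$ of elements of $X_1\times Y$, with the quotient norm.
\end{defi}

These are Banach spaces, and $\mathcal H^s\hookrightarrow C_b(\R;H^s)$ by dominated convergence. The weights are nondecreasing in $s_1$ and $s_2$, so $Z^{s_1,s_2}_T\subset Z^{0,-3/4}_T$.

\begin{lemma}\label{weights}
We have
\begin{gather}
\omega^{-1}\leq L^{-b}+(NL)^{-3/8}\lesssim L^{-3/8},\label{wlow}\\
(|\xi|/N)^{3/4}\omega\lesssim L^{1/2},\label{wup}\\
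\int_\R N^{3/2}\omega^{-2}\,d\xi\lesssim\jb{\tau}^{-1/7},\label{trace}\\
N^q\omega\lesssim w_K\lesssim N^{s_2}L,\label{wK}\\
L\sim N^3\quad\text{and}\quad N^{\rho-3/2}\lesssim w_K\leq N^{\rho-1}\quad\text{on }E.\label{wE}
\end{gather}
\end{lemma}
\begin{proof}[\textbf{Proof}]
The definitions give \eqref{wlow} and \eqref{wE}. The left side of \eqref{wup} is at most $\min\{L^b+N^{-3/2}L,(NL)^{3/8}\}$. Use the first entry if $L\leq N^3$ and the second otherwise. Off $E$, \eqref{wK} holds because $q\leq s_2$ and $\omega\leq2L$. On $E$ it follows from \eqref{wE}, $\omega\lesssim N^{3/2}$ and $q+3\leq\rho\leq s_2+4$.

If $a\geq0$ and $(a+1)/3<d<1$, then
\[
\int_\R\jb{\xi}^a\jb{\tau-\xi^3}^{-d}\,d\xi\lesssim\jb{\tau}^{(a+1)/3-d}.
\]
This is clear for $|\tau|\leq1$, and follows from the substitution $\xi=|\tau|^{1/3}y$ otherwise. By \eqref{wlow}, the cases $(a,d)=(3/2,2b)$ and $(3/4,3/4)$ give \eqref{trace}.
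\end{proof}

\subsection{Linear estimates}

Since $w_S\lesssim N^{s_1}L$ and $w_K\lesssim N^{s_2}L$, in either space and with the corresponding $s$ we have
\begin{equation}\label{nearfree}
|\hat f(\tau,\xi)|\lesssim L^{-2}g(\xi)\quad\Longrightarrow\quad\|f\|\lesssim\|N^sg\|_{L^2_\xi}.
\end{equation}

\begin{lemma}\label{linear}
We have $\|\eta S_\lambda(t)u_0\|_{X_\lambda}\lesssim\|u_0\|_{H^{s_1}}$ and $\|\eta K(t)v_0\|_Y\lesssim\|v_0\|_{H^{s_2}}$. There are linear operators $\mathcal I_S:\mathscr N_S\to X_\lambda$ and $\mathcal I_K:\mathscr N_K\to Y$, of norm $\lesssim1$, such that $f=\mathcal IF$ satisfies
\[
\partial_tf-ih(-i\partial_x)f=F\quad\text{for }|t|<1,\qquad f(0)=0.
\]
The operator $\mathcal I_K$ preserves real-valuedness.
\end{lemma}
\begin{proof}[\textbf{Proof}]
The first two bounds follow from \eqref{nearfree}. Put
\[
e_\sigma(t)=\chi_{|\sigma|>1}\frac{e^{it\sigma}}{i\sigma}+g_\sigma(t),\qquad g_\sigma(t)=\eta(t)\frac{\chi_{|\sigma|\leq1}e^{it\sigma}-1}{i\sigma},
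\]
and
\[
\mathscr F_x(\mathcal IF)(t,\xi)=(2\pi)^{-1/2}e^{ith(\xi)}\int_\R e_\sigma(t)\hat F(\sigma+h(\xi),\xi)\,d\sigma.
\]
For $|t|\leq1$ we have $e_\sigma(t)=\int_0^te^{it'\sigma}dt'$, so $\mathcal IF$ is the Duhamel integral there. The first term of $e_\sigma$ contributes $\mathscr F^{-1}(\chi_{|\sigma|>1}\hat F/(i\sigma))$, which is controlled by the definition of $\mathscr N$. The functions $\jb{\sigma}g_\sigma$ form a bounded subset of $\mathcal S(\R)$, so \eqref{nearfree} applies to the other contribution with $g=\|\hat F/L\|_{L^1_\tau}$. The last assertion holds because $\xi^3$ is odd and $e_{-\sigma}=\overline{e_\sigma}$.
\end{proof}

The only dispersive estimates that we quote are the following classical ones \cite{KPV91,LP}:
\begin{gather*}
\|S_\lambda(t)f\|_{L^6_{t,x}}\lesssim\lambda^{-1/6}\|f\|_{L^2},\qquad
\|S_\lambda(t)f\|_{L^4_x}\lesssim|\lambda t|^{-1/4}\|f\|_{L^{4/3}},\\
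\||\partial_x|^\kappa K(t)f\|_{L^4_x}\lesssim|t|^{-(1+2\kappa)/6}\|f\|_{L^{4/3}},\qquad \kappa\in\{0,1/4\}.
\end{gather*}

\begin{lemma}\label{strichartz}
Let $\|f\|_{L^2(\R^2)}\leq1$. For $h=\pm\lambda\xi^2$,
\[
\|\mathscr F^{-1}(L^{-c}f)\|_{L^6_{t,x}}\lesssim\lambda^{-1/6},\qquad\|\mathscr F^{-1}(L^{-3/8}f)\|_{L^4_{t,x}}\lesssim\lambda^{-1/8}.
\]
For $h=\xi^3$, $\|\mathscr F^{-1}(N^{1/8}L^{-3/8}f)\|_{L^4_{t,x}}\lesssim1$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
For the $L^6$ bound, write the function as an integral in $\sigma$ of free solutions multiplied by $e^{it\sigma}$, and use $\jb{\sigma}^{-c}\in L^2$.

The $L^4$ bounds follow by the $TT^*$ argument. The Bessel kernel $G=\mathscr F^{-1}\jb{\cdot}^{-3/4}$ satisfies $|G(t)|\lesssim|t|^{-1/4}e^{-|t|/2}$. For $h=\xi^3$, the operator with symbol $|\xi|^\kappa L^{-3/4}$ is a constant times convolution in $t$ with $G(t)|\partial_x|^\kappa K(t)$. For both values of $\kappa$, this kernel maps $L^{4/3}_x$ to $L^4_x$ with norm $\lesssim|t|^{-1/2}$. By the Hardy-Littlewood-Sobolev inequality the operator maps $L^{4/3}_{t,x}$ to $L^4_{t,x}$. Hence the symbol $(1+|\xi|^{1/8})L^{-3/8}$ maps $L^2$ to $L^4$. For $h=\pm\lambda\xi^2$ the kernel $G(t)S_\lambda(\mp t)$ has norm $\lesssim\lambda^{-1/4}|t|^{-1/2}$, and we conclude in the same way.
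\end{proof}

In particular $X_\lambda\subset L^2_{t,x}\cap L^6_{t,x}$. By \eqref{trace}, \eqref{wK} and $q\geq-3/4$,
\[
\|v\|_{L^\infty_xL^2_t}\lesssim\|\hat v\|_{L^2_\tau L^1_\xi}\lesssim\|v\|_Y.
\]
So $uv$, $|u|^2u$, $|u|^2$ and $v^2$ are ordinary, locally integrable products, and they depend continuously on $(u,v)\in X_\lambda\times Y$ as tempered distributions. It is therefore enough to prove the estimates of Section \ref{multi} for the dense class of functions whose Fourier transforms are bounded and compactly supported.

\subsection{Admissible multipliers}

Let $\Gamma=\{\zeta_1+\zeta_2+\zeta_3=0\}$, with the measure $d\zeta_1d\zeta_2$. We attach dispersion relations to the three variables in one of two ways:
\[
\text{(K)}\quad h_1=h_2=h_3=\xi^3;\qquad\qquad
\text{(S)}\quad h_1=-\lambda\xi^2,\quad h_2=\lambda\xi^2,\quad h_3=\xi^3.
\]
Then $N_j,\sigma_j,L_j,\omega_j$ denote the corresponding quantities at $\zeta_j$, and $N_{\min},L_{\max}$, etc.\ are taken over $j=1,2,3$. Put
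\[
\Phi=\sum_jh_j(\xi_j)=-\sum_j\sigma_j,\qquad J_{ij}=|h_i'(\xi_i)-h_j'(\xi_j)|,
\]
so that $\jb{\Phi}\lesssim L_{\max}$. We call a function $m\geq0$ on $\Gamma$ \emph{admissible} if
\[
\int_\Gamma m\,f_1(\zeta_1)f_2(\zeta_2)f_3(\zeta_3)\lesssim A\prod_j\|f_j\|_{L^2}\qquad\text{for all }f_j\geq0,
\]
where $A=1$ in setting (K) and $A=\lambda^{-1/2}$ in setting (S). A function dominated by a finite sum of admissible functions is admissible. By the Cauchy-Schwarz inequality, first in $\zeta_j$ and then in $\zeta_k$, a sufficient condition is
\begin{equation}\label{CS}
\sup_{\zeta_k}\int m^2\,d\zeta_j\lesssim1\qquad\text{for some }j\neq k.
\end{equation}

\begin{lemma}\label{elementary}
For $i\neq j$, the following functions are admissible:
\begin{gather}
J_{ij}^{1/2}(L_iL_j)^{-c},\tag{A}\label{A}\\
(N_{\min}L_{\min})^{-c},\tag{B}\label{B}\\
(L_iL_j)^{-3/8},\quad\text{and, in setting $\mathrm{(K)}$,}\quad(N_iN_j)^{1/8}(L_iL_j)^{-3/8}.\tag{C}\label{C}
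\end{gather}
\end{lemma}
\begin{proof}[\textbf{Proof}]
Fix $\zeta_k$ with $k\notin\{i,j\}$. Then $\sigma_i+\sigma_j$ is a polynomial in $\xi_j$ of degree at most $3$, whose derivative has modulus $J_{ij}$. Unless $J_{ij}\equiv0$, the map $\zeta_j\mapsto(\sigma_i,\sigma_j)$ is thus at most three-to-one, with Jacobian $J_{ij}$. Since $2c>1$, \eqref{A} satisfies \eqref{CS}. So does $(N_iL_j)^{-c}$, also when $i=j$, as one sees by integrating in $\tau_j$ first. This gives \eqref{B}. For \eqref{C}, use Plancherel's theorem, H\"{o}lder's inequality in $L^4\times L^4\times L^2$ and Lemma \ref{strichartz}.
\end{proof}

We now explain how bilinear estimates reduce to multipliers. Let $\{i,j,k\}=\{1,2,3\}$, and let $F=f_if_j$ or $F=\partial_x(f_if_j)$, with $a=1$ or $a=|\xi_k|$ respectively. Then
\begin{equation}\label{conv}
|\hat F(-\zeta_k)|\lesssim a\int|\hat f_i(\zeta_i)||\hat f_j(\zeta_j)|\,d\zeta_j.
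\end{equation}
In setting (S), the index $2$ stands for a factor $\bar u$ or for the output of the Schr\"{o}dinger equation. Accordingly we put $w_1=w_S(\zeta_1)$ and $w_2=w_S(-\zeta_2)$ there, so that $w_l=N_l^{s_1}L_l^{1/4}+N_l^rL_l^{3/4}$ for $l=1,2$. For every KdV variable we put $w_l=w_K(\zeta_l)=w_K(-\zeta_l)$. Let $s,s',s''\in\{s_1,s_2\}$ be the regularities attached to $k,i,j$.

We may cut $\Gamma$ into finitely many pieces in \eqref{conv}. The contribution of a piece to $\|F\|_{\mathscr N}$ is $\lesssim A\|f_i\|\|f_j\|$ under the following conditions on that piece.
\begin{itemize}
\item[(R1)] For the $L^2$ part, it suffices that $aw_k/(L_kw_iw_j)$ be admissible. This is duality.
\item[(R2)] For the $L^1$ part, it suffices that $aN_k^s/(L_k^bw_iw_j)$ be admissible, because $\|\hat F/L\|_{L^1_\tau}\lesssim\|L^{-b}\hat F\|_{L^2_\tau}$.
\item[(R3)] For the $L^1$ part, it also suffices that
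\[
\frac{aN_k^s}{L_kN_i^{s'}N_j^{s''}}\lesssim n(\xi_1,\xi_2,\xi_3),\qquad\text{where }\sup_{\xi_l}\int n^2\,d\xi_{l'}\lesssim1\text{ for some }l\neq l'.
\]
Indeed, integrate in $\tau_i,\tau_j$ first, and apply the one-dimensional form of \eqref{CS} with the $\mathcal H$ norms of the two factors. A sum of such functions, and hence $n=N_{\min}^{-c}$, is allowed.
\end{itemize}

\section{Multi-linear estimates}\label{multi}

This section is devoted to the following proposition.

\begin{prop}\label{estimates}
Under \eqref{region}, uniformly for $0<\lambda\leq1$,
\begin{align}
\|u_1\bar u_2u_3\|_{\mathscr N_S}&\lesssim\lambda^{-1/2}\|u_1\|_{X_\lambda}\|u_2\|_{X_\lambda}\|u_3\|_{X_\lambda},\label{uuu}\\
\|\partial_x(v_1v_2)\|_{\mathscr N_K}&\lesssim\|v_1\|_Y\|v_2\|_Y,\label{vv}\\
\|uv\|_{\mathscr N_S}&\lesssim\lambda^{-1/2}\|u\|_{X_\lambda}\|v\|_Y,\label{uv}\\
\|\partial_x(u_1\bar u_2)\|_{\mathscr N_K}&\lesssim\lambda^{-1/2}\|u_1\|_{X_\lambda}\|u_2\|_{X_\lambda}.\label{uu}
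\end{align}
\end{prop}

\subsection{The cubic term}

\begin{proof}[\textbf{Proof of \eqref{uuu}}]
Give the output the index $4$. Conjugation plays no role here, so we relabel the inputs to have $N_1\geq N_2,N_3$. Then $N_4\lesssim N_1$. As in (R1) and (R2), both parts of the norm are controlled by the quadrilinear form with multiplier
\[
\frac{N_4^{s_1}L_4^{-b}+N_4^rL_4^{-1/4}}{w_1w_2w_3}\lesssim\frac{L_1^{-1/4}L_4^{-b}+L_1^{-3/4}}{(L_2L_3)^{3/4}}\lesssim\frac{L_1^{-c}+L_4^{-c}}{(L_2L_3)^c}.
\]
Now apply H\"{o}lder's inequality with three factors in $L^6$ and one in $L^2$, and Lemma \ref{strichartz}.
\end{proof}

\subsection{The KdV term}

In this subsection we use setting (K), with inputs $1,2$ and output $3$, and we write $M=N_{\max}$. Here $\Phi=3\xi_1\xi_2\xi_3$ and $J_{ij}=3|\xi_i^2-\xi_j^2|$. Put
\[
\theta=\omega_3/L_3+\chi_{L_3<L_{\max}}L_3^{-b}.
\]
By \eqref{wup},
\begin{equation}\label{theta}
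(|\xi_3|/N_3)^{3/4}\theta\lesssim L_3^{-b}.
\end{equation}
The next lemma is the estimate at the endpoint $-3/4$.

\begin{lemma}\label{endpoint}
The function $\displaystyle m_0=\frac{|\xi_3|\theta}{N_3^{3/4}}\cdot\frac{N_1^{3/4}}{\omega_1}\cdot\frac{N_2^{3/4}}{\omega_2}$ is admissible.
\end{lemma}
\begin{proof}[\textbf{Proof}]
By symmetry let $|\xi_1|\leq|\xi_2|$, so that $N_2\sim M$. From \eqref{theta},
\begin{equation}\label{m0}
m_0\lesssim\frac{|\xi_3|^{1/4}(N_1N_2)^{3/4}}{\omega_1\omega_2L_3^b}.
\end{equation}
If $M\leq100$, then $m_0\lesssim(L_1L_2)^{-3/8}$ and \eqref{C} applies. Let $M>100$, choose $k$ with $L_k=L_{\max}$, and let $i<j$ be the other two indices.

\case{Case 1.} $\min\{|\xi_i|,|\xi_j|\}\leq M/10$. Then $J_{ij}\sim M^2$. Considering $|\xi_1|\leq1$ and $|\xi_1|>1$ separately, we see that the numerator in \eqref{m0} is $\lesssim M\jb{\Phi}^{1/4}$. Since $\jb{\Phi}\lesssim\min\{L_k,N_2^3\}$, \eqref{wlow} gives
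\[
\frac{\jb{\Phi}^{1/4}}{\omega_2}\lesssim\frac{L_k^{1/4}}{L_2^b}+\frac{L_k^{1/8}}{L_2^{3/8}}\lesssim\frac{L_k^{1/4}}{L_2^b},\qquad\frac1{\omega_1}\lesssim\frac{L_k^{1/8}}{L_1^b}.
\]
Hence $m_0\lesssim ML_k^{3/8-b}(L_iL_j)^{-b}\leq M(L_iL_j)^{-c}$, and \eqref{A} applies.

\case{Case 2.} $|\xi_i|,|\xi_j|>M/10$. Then $L_k\gtrsim|\xi_k|M^2$. If $k=3$, we have $\theta=\omega_3/L_3$, and the second entry of \eqref{omega} gives
\[
m_0\lesssim(|\xi_3|/L_3)^{5/8}M^{3/2}(L_1L_2)^{-3/8}\lesssim M^{1/4}(L_1L_2)^{-3/8}.
\]
This is admissible by \eqref{C}. If $k\neq3$, then $j=3$, and \eqref{omega} gives
\[
\frac{N_k^{3/4}}{\omega_k}\leq\Big(\frac{|\xi_k|}{L_k}\Big)^{3/8}+\frac{N_k^{9/4}}{L_k}\lesssim M^{-3/4}+\frac{\chi_{|\xi_k|<1}}{L_k}.
\]
Inserting this in \eqref{m0}, we get
\[
m_0\lesssim M^{1/4}(L_iL_3)^{-3/8}+\chi_{|\xi_k|<1}ML_k^{-1}\big(L_i^{-3/4}+L_3^{-3/4}\big).
\]
The first term is covered by \eqref{C}. The second is covered by \eqref{A}, since $J_{ki}\sim J_{k3}\sim M^2$ when $|\xi_k|<1$.
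\end{proof}

A variable in $E$ forces a second modulation to be large: for $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{Ekdv}
\zeta_k\in E\quad\Longrightarrow\quad\max\{L_i,L_j\}\gtrsim N_kM^2.
\end{equation}
This follows from $|\tau_k|\leq|\xi_k|^3/8$ and the identity
\[
\sigma_i+\sigma_j=-\tau_k+\tfrac14\xi_k\big(\xi_k^2+3(\xi_i-\xi_j)^2\big).
\]

\begin{proof}[\textbf{Proof of \eqref{vv}}]
In Steps 1 and 2 we assume by symmetry that $|\xi_1|\leq|\xi_2|$.

\case{Step 1.} \emph{The $L^1$ part where $L_3=L_{\max}$.} As $N_3\lesssim N_1N_2$ and $s_2\geq-3/4$, in (R3) we can take
\[
n=|\xi_3|\jb{\Phi}^{-1}(N_1N_2/N_3)^{3/4}.
\]
If $|\xi_1|\geq1$, then $n\lesssim N_3^{-3/4}$. If $|\xi_1|<1$, then $n\lesssim N_3\jb{N_3^2\xi_1}^{-1}$, whose $L^2_{\xi_1}$ norm does not depend on $\xi_3$.

\case{Step 2.} \emph{The rest of the $L^1$ part, and the $L^2$ part where $\zeta_3\notin E$.} By (R1) and (R2) it suffices to show that $m=|\xi_3|N_3^{s_2}\theta/(w_1w_2)$ is admissible. If $\zeta_2\notin E$ or $q=s_2$, then $w_2\gtrsim N_2^{s_2}\omega_2$ and $w_1\gtrsim N_1^{-3/4}\omega_1$. Since $N_3\lesssim N_2$, we get $m\lesssim m_0$, and Lemma \ref{endpoint} applies.

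Otherwise $\zeta_2\in E$ and $s_2>q\geq1/2$. Lemma \ref{weights} and \eqref{par2} give $w_2\gtrsim N_2^{s_2}\gtrsim N_3^{s_2}$ and $w_1\gtrsim N_1^{1/2}L_1^{3/8}$. By \eqref{Ekdv}, $MN_1^{c-1/2}\lesssim\max\{L_1,L_3\}^{0.335}$. With \eqref{theta} we obtain
\[
m\lesssim MN_1^{-1/2}L_1^{-3/8}L_3^{-b}\lesssim N_1^{-c}\min\{L_1,L_3\}^{-0.535},
\]
and \eqref{B} applies.

\case{Step 3.} \emph{The $L^2$ part where $\zeta_3\in E$.} Use \eqref{wK}, $\rho\leq q+18/5$ and $N_3^{q+3/4}\lesssim(N_1N_2)^{q+3/4}$. The multiplier $m$ in (R1) then satisfies
\[
m\lesssim\frac{N_3^{17/20}}{(N_3^2+|\tau_3|)^{1/2}}\cdot\frac{N_1^{3/4}}{\omega_1}\cdot\frac{N_2^{3/4}}{\omega_2}.
\]
By \eqref{Ekdv} and symmetry we may assume $L_1\gtrsim N_3M^2$. By \eqref{wlow},
\[
N_1^{3/4}/\omega_1\leq M^{3/4}L_1^{-b}+(M/L_1)^{3/8}\lesssim N_3^{3/4-3b}.
\]
As $17/20+3/4-3b<1/8$, it follows that $m\lesssim\jb{\tau_3}^{-7/16}N_2^{3/4}/\omega_2$. Therefore \eqref{trace} yields
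\[
\sup_{\zeta_1}\int m^2\,d\zeta_2\lesssim\sup_{\tau_1}\int_\R\jb{\tau_1+\tau_2}^{-7/8}\jb{\tau_2}^{-1/7}\,d\tau_2\lesssim1,
\]
because $7/8+1/7>1$. This is \eqref{CS}.
\end{proof}

\subsection{The coupling terms}

In this subsection we use setting (S). We write
\[
M=N_3,\qquad L_+=\max\{L_1,L_2\},\qquad L_-=\min\{L_1,L_2\},\qquad p=\lambda(\xi_1-\xi_2).
\]
Since $h_1(\xi_1)+h_2(\xi_2)=p\xi_3$, we have
\begin{equation}\label{identities}
\begin{gathered}
\Phi=\xi_3(\xi_3^2+p),\qquad\tau_3=-\sigma_1-\sigma_2-p\xi_3,\\
J_{12}=2\lambda|\xi_3|,\qquad J_{13}=|3\xi_3^2+p-\lambda\xi_3|,\qquad J_{23}=|3\xi_3^2+p+\lambda\xi_3|.
\end{gathered}
\end{equation}
We divide $\Gamma$ into
\[
\Omega_1=\{|\xi_3|>100,\ |p|\leq\xi_3^2/16\},\qquad\Omega_2=\{|\xi_3|>100,\ \xi_3^2/16<|p|\leq2\xi_3^2\},
\]
and the remaining set $\Omega_3$.

\begin{lemma}\label{geometry}
We have $J_{13}\sim J_{23}\sim M^2$ on $\Omega_1\cup\Omega_2$, $N_1,N_2\gtrsim M^2$ on $\Omega_2\cup\Omega_3$, and $L_{\max}\gtrsim M^3$ on $\Omega_3$. Moreover, the following functions are admissible:
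\begin{gather}
M^{1/2}(L_1L_2)^{-c},\tag{D}\label{D}\\
\chi_{\Omega_1\cup\Omega_2}M^{3/4}L_-^{-b}(L_3^{-b}+\omega_3^{-1}).\tag{E}\label{E}
\end{gather}
\end{lemma}
\begin{proof}[\textbf{Proof}]
The first and third assertions follow from \eqref{identities}. The second is trivial if $|\xi_3|\leq100$. Otherwise it follows from $|\xi_1-\xi_2|\geq|p|>\xi_3^2/16>6|\xi_1+\xi_2|$.

For \eqref{D}, use \eqref{C} if $|\xi_3|\leq1$, and \eqref{A} with $M^{1/2}\lesssim\lambda^{-1/2}J_{12}^{1/2}$ otherwise. Recall that \eqref{A} was proved with no loss in $\lambda$.

For \eqref{E}, put $P=L_-L_3$. Since $3c/4+3/32<b$,
\[
M^{3/4}P^{-b}\leq(MP^{-c})^{3/4}(P^{-3/8})^{1/4}\leq MP^{-c}+P^{-3/8},
\]
which is admissible on $\Omega_1\cup\Omega_2$ by \eqref{A} and \eqref{C}. By \eqref{wlow} it remains to consider $M^{3/4}L_-^{-b}(ML_3)^{-3/8}$. If $L_3\leq M^3$, this is at most $M^{3/4}P^{-b}$. If $L_3>M^3$, it is at most $M^{-5/8}L_3^{-1/24}L_-^{-b}\leq(ML_{\min})^{-c}$, and \eqref{B} applies.
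\end{proof}

\begin{proof}[\textbf{Proof of \eqref{uv}}]
The inputs are $1,3$ and the output is $2$. We first observe that
\[
m_1=M^{3/4}L_-^{-b}L_+^{-1/4}\omega_3^{-1}
\]
is admissible. On $\Omega_1\cup\Omega_2$ this follows from \eqref{E}. On $\Omega_3$ it follows from \eqref{C}, since
\[
m_1\lesssim(L_{\max}/L_+)^{1/4}(L_-L_3)^{-3/8}\leq(L_-L_3)^{-3/8}+(L_1L_2)^{-3/8}.
\]
By \eqref{wK}, $N_2\lesssim N_1M$ and $r-q\leq3/4$, the term $N_2^rL_2^{3/4}$ of $w_2$ contributes to (R1) a multiplier
\[
\lesssim M^{r-q}L_1^{-3/4}L_2^{-1/4}\omega_3^{-1}\leq m_1.
\]
It remains to treat the term $N_2^{s_1}L_2^{1/4}$ of $w_2$ and the $L^1$ part. Both are controlled wherever
\[
m=\frac{N_2^{s_1}}{L_2^bw_1w_3}
\]
is admissible. If $N_2\leq200N_1$, then $m\lesssim M^{3/4}L_1^{-1/4}L_2^{-b}\omega_3^{-1}\leq m_1$.

Let $N_2>200N_1$. Then $N_1\leq M\sim N_2$, $|\xi_3|>100$ and $|p|\leq2|\xi_3|$, so we are in $\Omega_1$. Since $q\geq s_1-3$, we have $w_1w_3\gtrsim L_1^{3/4}M^{s_1-3}\omega_3$.

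\case{Case 1.} $L_1\geq|\xi_3|^3/100$. Then $m\lesssim M^{3/4}L_2^{-b}\omega_3^{-1}$, and \eqref{E} applies.

\case{Case 2.} $L_2\geq|\xi_3|^3/100$. The multiplier in (R1) is
\[
\frac{N_2^{s_1}}{L_2^{3/4}w_1w_3}\lesssim M^{3/4}L_1^{-3/4}\omega_3^{-1},
\]
and \eqref{E} applies. For the $L^1$ part we use (R3). As $s_2\geq s_1-3$,
\[
\frac{N_2^{s_1}}{L_2N_1^{s_1}M^{s_2}}\lesssim M^{s_1-3-s_2}N_1^{-s_1}\leq N_1^{-3-s_2}\leq N_1^{-9/4}.
\]

\case{Case 3.} $L_+<|\xi_3|^3/100$. By \eqref{identities}, $|\tau_3|\leq2L_++2\xi_3^2\leq|\xi_3|^3/8$, so $\zeta_3\in E$. Since $\rho\geq s_1+3/5$, we get $w_3\gtrsim M^{s_1+3/5}(M^2+L_+)^{-1/2}$. Also $L_2^{-b}\leq M^{0.03}L_2^{-c}$. Hence
\[
m\lesssim M^{-0.57}(M+L_+^{1/2})(L_1L_2)^{-c}\leq M^{1/2}(L_1L_2)^{-c}+(ML_-)^{-c},
\]
which is admissible by \eqref{D} and \eqref{B}.
\end{proof}

\begin{proof}[\textbf{Proof of \eqref{uu}}]
The inputs are $1,2$ and the output is $3$. We use $w_1w_2\geq(N_1N_2)^r(L_1L_2)^{3/4}$ and $N_1N_2\gtrsim MN_{\min}$.

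Suppose first that $\zeta_3\in E$. By \eqref{wE} and $\rho\leq r+7/2$, the multiplier in (R1) is
\[
\lesssim M^{\rho-3-r}(L_1L_2)^{-3/4}\leq M^{1/2}(L_1L_2)^{-c},
\]
which is \eqref{D}. For the $L^1$ part we use (R3). Since $s_2\leq s_1+2$ and $s_2\leq\frac13(4s_1)+\frac23(s_1+2)$,
\[
\frac{|\xi_3|M^{s_2}}{L_3(N_1N_2)^{s_1}}\lesssim M^{s_2-2-s_1}N_{\min}^{-s_1}\leq N_{\min}^{s_2-2-2s_1}\leq N_{\min}^{-2/3}.
\]

Now let $\zeta_3\notin E$. By \eqref{wup}, the multipliers in (R1) and (R2) are both dominated by
\[
m=\frac{M^{s_2+1}}{(N_1N_2)^r(L_1L_2)^{3/4}L_3^b}.
\]
On $\Omega_2\cup\Omega_3$ we have $M^{s_2}\lesssim(N_1N_2)^r$, by Lemma \ref{geometry} and $s_2\leq4r$.

\case{Case 1.} $\Omega_1$. Here $|\tau_3|>|\xi_3|^3/8$ and $|p\xi_3|\leq|\xi_3|^3/16$, so $L_+\gtrsim M^3$ by \eqref{identities}. Since $s_2\leq r+2$,
\[
m\lesssim M^3L_+^{-3/4}(L_-L_3)^{-b}\lesssim M^{3/4}(L_-L_3)^{-b},
\]
and \eqref{E} applies.

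\case{Case 2.} $\Omega_2$. If $L_3\leq L_+$, then $m\lesssim M(L_-L_3)^{-3/4}$, and \eqref{A} applies. Let $L_3>L_+$. The first entry of \eqref{omega} gives $\omega_3/L_3\leq L_3^{-c}+M^{-3/2}$. Thus the multiplier in (R1) is
\[
\lesssim M(L_1L_3)^{-c}+(L_1L_2)^{-3/8},
\]
which is admissible by \eqref{A} and \eqref{C}. Since $L_3\gtrsim\jb{\Phi}$, in (R3) we can take $n=\chi_{\Omega_2}M/\jb{\Phi}$. For fixed $\xi_1$, $\Phi$ is a cubic polynomial in $\xi_3$, and $|d\Phi/d\xi_3|=J_{23}\sim M^2$ on $\Omega_2$. Therefore
\[
\int n^2\,d\xi_3\lesssim\int_\R\jb{\Phi}^{-2}\,d\Phi\lesssim1.
\]

\case{Case 3.} $\Omega_3$. Here $m\lesssim L_{\max}^{1/3}(L_1L_2L_3)^{-3/8}$, and \eqref{C} applies to the two smaller modulations.

\smallskip
This proves \eqref{uu}, and with it Proposition \ref{estimates}.
\end{proof}

\section{Local well-posedness by rescaling}\label{lwp}

For $z=(u,v)$ put
\[
z^\lambda=(u^\lambda,v^\lambda)=\big(\lambda u(\lambda^3t,\lambda x),\ \lambda^2v(\lambda^3t,\lambda x)\big).
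\]
Then $z$ solves \eqref{model} for $|t|<\lambda^3$ if and only if $z^\lambda$ solves
\begin{equation}\label{scaled}
\left\{
\begin{aligned}
&i\partial_tu+\lambda\partial_{xx}u=\lambda(\alpha uv+\beta|u|^2u),\\
&\partial_tv+\partial_{xxx}v=\partial_x(\lambda^2\gamma|u|^2-v^2/2)
\end{aligned}
\right.
\end{equation}
for $|t|<1$. As $s_1\geq0$ and $s_2\geq-3/4$, the rescaled data satisfy
\begin{equation}\label{data}
\|u_0^\lambda\|_{H^{s_1}}\leq\lambda^{1/2}\|u_0\|_{H^{s_1}},\qquad\|v_0^\lambda\|_{H^{s_2}}\leq\lambda^{3/4}\|v_0\|_{H^{s_2}}.
\end{equation}
The $\mathcal H^{s_1}$ and $\mathcal H^{s_2}$ norms of $u^\lambda$ and $v^\lambda$ obey the same bounds.

\begin{lemma}\label{scaling}
The map $z\mapsto z^\lambda$ is an isomorphism from $X_1\times Y$ onto $X_\lambda\times Y$. If $(s_1,s_2)=(0,-3/4)$, then for every $z\in X_1\times Y$ there is $\tilde z$ with $\tilde z=z^\lambda$ for $|t|\leq1$ and
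\[
\|\tilde z\|_{X_\lambda\times Y}\lesssim\lambda^{1/2}\|z\|_{X_1\times Y}.
\]
\end{lemma}
\begin{proof}[\textbf{Proof}]
Let $\zeta^\lambda=(\lambda^3\tau,\lambda\xi)$. For any weight $w$,
\[
\|w\widehat{u^\lambda}\|_{L^2}=\lambda^{-1}\|w(\zeta^\lambda)\hat u(\zeta)\|_{L^2},\qquad\|w\widehat{v^\lambda}\|_{L^2}=\|w(\zeta^\lambda)\hat v(\zeta)\|_{L^2}.
\]
In both components, passing from $\zeta$ to $\zeta^\lambda$ multiplies $\sigma$ by $\lambda^3$. It multiplies each of $N$, $L$, $|\xi|$, $N^2+|\tau|$ by a factor in $[\lambda^3,1]$, and it changes membership in $E$ only on a bounded set. This proves the first assertion.

Let $Q$ be the Fourier projection onto $|\sigma|>2$ in each component, and set $\tilde z=Qz^\lambda+\eta(1-Q)z^\lambda$. We have $|\mathscr F(\eta(1-Q)f)|\lesssim L^{-2}\|\hat f\|_{L^1_\tau}$. So \eqref{nearfree} and the scaling of the $\mathcal H$ norms control the second term of $\tilde z$, as well as the $L^1$ part of the first.

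For the $L^2$ part of $Qz^\lambda$, only points $\zeta$ with $|\sigma|>2\lambda^{-3}$ matter. At such points $L$ is multiplied by a factor $\sim\lambda^3$. Since $w_S\sim L^{3/4}$, the first component gains $\lambda^{-1+9/4}$. Moreover $\zeta\in E$ if and only if $\zeta^\lambda\in E$, because $|\sigma|\leq9|\xi|^3/8$ on $E$. On $E$ the weight $w_K$ gains $\lambda^{\rho-3/2}$, where $\rho=57/20$. Off $E$,
\[
w_K=\min\{N^{-3/4}L^b+N^{-9/4}L,\ (L/|\xi|)^{3/8}\}
\]
gains $\lambda^{3b-3/4}$. All these exponents exceed $1/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
On $X_\lambda\times Y$ define
\[
\mathcal T\begin{pmatrix}u\\v\end{pmatrix}=
\begin{pmatrix}\eta S_\lambda(t)u_0^\lambda\\ \eta K(t)v_0^\lambda\end{pmatrix}+
\begin{pmatrix}-i\lambda\,\mathcal I_S(\alpha uv+\beta|u|^2u)\\ \mathcal I_K\partial_x(\lambda^2\gamma|u|^2-v^2/2)\end{pmatrix}.
\]
The factors $\lambda$ and $\lambda^2$ absorb the losses in Proposition \ref{estimates}. By Lemma \ref{linear}, the second term is therefore a sum of quadratic and cubic maps that are bounded uniformly in $\lambda$. Hence it is $\frac12$-Lipschitz on the closed ball $B$ of some radius $\delta>0$ independent of $\lambda$. By Lemma \ref{linear} and \eqref{data}, the first term has norm at most $C\lambda^{1/2}R$. Whenever $C\lambda^{1/2}R\leq\delta/2$, the map $\mathcal T$ is a contraction of $B$.

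\case{Existence and dependence on the data.} Fix such a $\lambda$, and let $T=\lambda^3$. The fixed point of $\mathcal T$ solves \eqref{scaled} for $|t|<1$. Its second component is real, since $\mathcal T$ preserves this property. It is a Lipschitz function of the data, and it is real analytic by the implicit function theorem. Undoing the scaling by Lemma \ref{scaling}, we obtain (i) and (ii).

\case{Uniqueness.} We may take $(s_1,s_2)=(0,-3/4)$. Let $z,z'\in X_1\times Y$ solve \eqref{model} for $|t|<T$ with the same data. The set of $t_0\in(-T,T)$ with $z(t_0)=z'(t_0)$ is nonempty and relatively closed, so it suffices to show that it is open. The norms are invariant under time translation, and we move such a $t_0$ to the origin. Form $\mathcal T$ with the common data at that time.

For small $\lambda$, $\mathcal T$ is a contraction of $B$, and the function $\tilde z$ of Lemma \ref{scaling} lies in $B$ and solves \eqref{scaled} for $|t|<1$. If $y\in B$ equals $\tilde z$ for $|t|\leq1$, then so does $\mathcal Ty$, because $\mathcal Ty$ and $\tilde z$ solve the same linear Cauchy problem there. Thus $\mathcal T^n\tilde z=z^\lambda$ for $|t|\leq1$ and all $n$. Letting $n\to\infty$, we find that $z^\lambda$ agrees with the fixed point of $\mathcal T$ for $|t|\leq1$. The same holds for $(z')^\lambda$. Hence $z=z'$ near $t_0$, which proves (iii).
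\end{proof}

\begin{rem}
The solutions are limits of smooth solutions on the same time interval. Indeed, $W=(1+\epsilon|\xi|)^k$ satisfies $W(\xi+\xi')\leq W(\xi)W(\xi')$, and our norms are monotone functions of the modulus of the Fourier transform. So Lemma \ref{linear} and Proposition \ref{estimates} hold with the same constants if all norms are given the extra weight $W$. For $H^\infty$ data of norm less than $R$ and any $k\geq0$, the weighted norm of the data is still less than $R$ when $\epsilon$ is small. The same contraction then shows that the solution lies in $C([-T,T];H^{s_1+k}\times H^{s_2+k})$.
\end{rem}

\end{document}
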